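\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Egrp}{E_{\mathrm{grp}}}

\begin{document}

\title[The complexity of bi-interpretation in continuous logic]{Urysohn spaces, Roelcke precompact groups, and the complexity of bi-interpretation in continuous logic}
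\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the complexity of the classification of continuous theories up to bi-interpretation.
  It is that of the complete orbit equivalence relation, and this is already so for $\aleph_0$-categorical theories.
  Likewise, isomorphism of Roelcke precompact Polish groups is a complete orbit equivalence relation, matching the upper bound of Rosendal and Zielinski.
  It follows that one can assign to an arbitrary theory, in a Borel fashion, a Roelcke precompact group which is a complete bi-interpretation invariant, and that countable structures cannot serve as such invariants.

  The main step is a rigidity theorem.
  To every Polish metric space $P$ of small diameter we associate a topologically simple Roelcke precompact group $G_P$, and we show that isomorphisms $G_P \rightarrow G_Q$, modulo inner automorphisms, are the same thing as isometries from $P$ onto $Q$.
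  In particular, every Polish group is the outer automorphism group of a Roelcke precompact one.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this paper is the classification of theories up to bi-interpretation, and the question of how simple a complete invariant for it can be.
Languages are countable and may be many-sorted, and the logic is continuous unless we say that it is classical.

For classical $\aleph_0$-categorical theories, a theorem of Coquand, published by Ahlbrandt and Ziegler \cite{AZ}, provides such an invariant: the automorphism group of the countable model, as a topological group.
Ben Yaacov and Ka\"ichouh \cite{BK} proved the same in continuous logic, where the groups that occur are exactly the Roelcke precompact Polish groups \cite{BT}.
Ben Yaacov then removed the categoricity hypothesis, for classical theories in \cite{BY22} and in full generality in \cite{BY23}.
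The invariant is now a groupoid $\bG^*(T)$, whose space of objects, for complete $T$, is the Lelek fan.

At each of these steps the invariant becomes more elaborate, and one would like to know whether the classification problem itself becomes harder.
Borel reducibility gives this a precise meaning.
For classical $\aleph_0$-categorical theories in one sort, Nies, Schlicht and Tent \cite{NST} showed that the problem is essentially countable.
For non-archimedean Roelcke precompact groups, which correspond to allowing infinitely many sorts, it is exactly as hard as isomorphism of countable graphs \cite{KNT,RZ}.
For Roelcke precompact groups in general, Rosendal and Zielinski \cite{RZ} showed that it reduces to the complete orbit equivalence relation $\Egrp$, the most complicated among those induced by Polish group actions.
This lies strictly above graph isomorphism, and to our knowledge no lower bound better than graph isomorphism was available.

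We close this gap, and treat arbitrary theories at the same time.
We prove that \emph{isomorphism of Roelcke precompact Polish groups, bi-interpretability of $\aleph_0$-categorical theories, and bi-interpretability of arbitrary theories are all Borel bireducible with $\Egrp$} (Theorem~\ref{thm:Complexity}).
Thus the invariant of \cite{BY23} cannot be replaced with a countable structure, even when $T$ is $\aleph_0$-categorical.
It can, on the other hand, be replaced with a Roelcke precompact group, so the general reconstruction problem reduces to the $\aleph_0$-categorical one (Corollary~\ref{cor:Reconstruction}).
We also prove that \emph{every Polish group is the outer automorphism group of a topologically simple Roelcke precompact group} (Corollary~\ref{cor:Out}).
By contrast, the outer automorphism group of an oligomorphic group is totally disconnected and locally compact, by Nies and Paolini \cite{NP}.

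The idea is the following.
Categoricity imposes a compactness condition on each sort, but none on the collection of all sorts.
In continuous logic this collection has a geometry, since two sorts can be close in the Hausdorff distance, and a Cauchy sequence of sorts can converge to a new one (see \cite[Section~1]{BY23}).
We arrange for an arbitrary Polish metric space to appear as a space of sorts of an $\aleph_0$-categorical theory, and then show that the automorphism group can find it.

In Section~\ref{sec:Urysohn} we recall the Urysohn space $U_P$ over a metric space $P$, a bounded variant of a structure studied by Doucha \cite{Doucha}.
We let $G_P$ be the group of its isometries that preserve each fibre.

In Section~\ref{sec:Roelcke} we calculate the Roelcke compactification of $G_P$, following Uspenskij's treatment of the Urysohn sphere \cite{Uspenskij}.
The group is Roelcke precompact whether or not $P$ is compact.

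In Section~\ref{sec:Imaginaries} we show that every imaginary is fixed by the pointwise stabiliser of those points of $U_P$ that are algebraic over it.
This is the technical heart of the paper, and it rests on Ekeland's variational principle.

In Section~\ref{sec:Rigidity} we deduce that every isomorphism $G_P \rightarrow G_Q$ is induced by an isometry $U_P \rightarrow U_Q$ lying over an isometry $P \rightarrow Q$.

In Section~\ref{sec:Compact} we turn to arbitrary theories, and use the universal star sort of \cite{BY23} to encode $\bG^*(T)$ in a compact structure.
Section~\ref{sec:Complexity} puts the lower and upper bounds together.

\section{Urysohn spaces over a base}
\label{sec:Urysohn}

We write $\wedge$ and $\vee$ for minimum and maximum.
Isometries are surjective, isometry groups carry the topology of pointwise convergence, and isomorphisms of topological groups are homeomorphisms.

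\begin{conv}
  A \emph{base} is a non-empty complete separable metric space of diameter at most $1/3$.
  The letters $P$ and $Q$ always denote bases.
\end{conv}

The bound costs nothing.
Replacing a distance $d$ with $d/(3+3d)$ turns any non-empty Polish metric space into a base, and does not affect which maps are isometries.

\begin{dfn}
  \label{dfn:PSpace}
  A \emph{$P$-space} is a metric space $X$ of diameter at most one, together with a $1$-Lipschitz map $\pi\colon X \rightarrow P$.
  We call $\pi x$ the \emph{label} of $x$.
  Embeddings and isomorphisms of $P$-spaces are required to preserve distances and labels.

  Let $A \subseteq X$ be finite.
  A pair $(p,f)$, where $p \in P$ and $f\colon A \rightarrow [0,1]$, is \emph{admissible} on $A$ if for all $a,b \in A$:
  \begin{gather*}
    |f(a) - f(b)| \leq d(a,b) \leq f(a) + f(b), \qquad d(\pi a,p) \leq f(a).
  \end{gather*}
  It is \emph{realised} by $y \in X$ if $\pi y = p$ and $d(y,a) = f(a)$ for all $a \in A$.
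  A $P$-space is \emph{Urysohn} if it is complete and separable, and realises all admissible pairs on its finite subsets.
\end{dfn}

Thus an admissible pair describes a $P$-space $A \cup \{*\}$.
Here and below, when a construction produces a pseudo-distance, we tacitly identify points at distance zero (they have the same label).

\begin{lem}
  \label{lem:Gluing}
  Let $X$ and $Y$ be $P$-spaces, $a \in X^n$, $b \in Y^n$ and $\varepsilon \geq 0$.
  Assume that $\pi a_i = \pi b_i$ and $|d(a_i,a_j) - d(b_i,b_j)| \leq \varepsilon$ for all $i,j$.
  Then $X$ and $Y$ embed in a common $P$-space, in which $d(a_i,b_i) \leq \varepsilon$ for all $i$.
\end{lem}
\begin{proof}
  For $x \in X$ and $y \in Y$ let
  \begin{gather*}
    d(x,y) = 1 \wedge \min_i \, \bigl( d(x,a_i) + \varepsilon + d(b_i,y) \bigr).
  \end{gather*}
  This is $1$-Lipschitz in each argument, and is at least $d(\pi x, \pi y)$.
  For $x,x' \in X$, $y \in Y$ and all $i,j$ we have
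  \begin{gather*}
    d(x,x') \leq d(x,a_i) + d(b_i,y) + \varepsilon + d(y,b_j) + d(a_j,x'),
  \end{gather*}
  so $d(x,x') \leq d(x,y) + d(y,x')$.
  The remaining triangle inequality is symmetric.
\end{proof}

Taking $\varepsilon = 0$, we see that an admissible pair on $A$ extends to one on any larger finite set.

The following is proved by the usual Urysohn--Kat\v{e}tov method, and its analogue for unbounded distances is due to Doucha \cite{Doucha}.
We give the construction because we shall need to know that it is Borel.

\begin{prp}
  \label{prp:Urysohn}
  There exists a Urysohn $P$-space, unique up to isomorphism.
  Every isomorphism between two of its finite subspaces extends to an automorphism.
\end{prp}
\begin{proof}
  Fix a dense sequence $(p_i)$ in $P$.
  Call an admissible pair $(p,f)$ \emph{rational} if $p$ is one of the $p_i$ and $f$ takes positive rational values.
  If $(p,f)$ is admissible and $0 < t < 1$, then $(1-t)f + 3t/4$ takes values in $(0,1)$ and satisfies the inequalities of Definition~\ref{dfn:PSpace} strictly (for $a \neq b$).
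  Therefore every admissible pair is a limit of rational ones, and if $p$ is some $p_i$, then it need not be moved.

  Adding one point at a time by Lemma~\ref{lem:Gluing}, we construct a countable $P$-space $X_0$ that realises all rational pairs on its finite subsets.
  Let $U$ be its completion, to which $\pi$ extends by continuity.

  Let $(p,f)$ be admissible on a finite $A \subseteq U$.
  Say that $y$ realises it \emph{up to $\varepsilon$} if
  \begin{gather*}
    r(y) = d(\pi y,p) \vee \max_{a \in A} \, |d(y,a) - f(a)| \leq \varepsilon.
  \end{gather*}
  Such a $y$ exists in $X_0$ for every $\varepsilon > 0$.
  Indeed, choose a finite $A' \subseteq X_0$ approximating $A$, extend the pair to $A \cup A'$, and realise a rational pair close to its restriction to $A'$.

  For any $y \in U$ and $a \in A$, the admissibility of $(p,f)$ gives
  \begin{gather*}
    |d(y,a) - f(a)| \leq r(y) \leq d(y,a) + f(a).
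  \end{gather*}
  So setting $f(y) = r(y)$ extends $(p,f)$ to an admissible pair on $A \cup \{y\}$.
  If $y_n$ realises $(p,f)$ up to $2^{-n}$, let $y_{n+1}$ realise this extension, for $y = y_n$, up to $2^{-n-1}$.
  Then $d(y_n,y_{n+1}) \leq 2^{-n+1}$, and $\lim y_n$ realises $(p,f)$.
  Thus $U$ is Urysohn.

  Uniqueness and homogeneity follow by back and forth along countable dense subsets.
\end{proof}

\begin{rmk}
  \label{rmk:DenseInFibre}
  Applying the approximation step to $A = \{x\}$ and $f = 0$, where $\pi x = p_i$, we see that $X_0 \cap \pi^{-1}(p_i)$ is dense in $\pi^{-1}(p_i)$.
\end{rmk}

\begin{dfn}
  We denote the Urysohn $P$-space by $U_P$ and its automorphism group by $G_P$.
  The sets $\pi^{-1}(p)$ are the \emph{fibres} of $U_P$.
  When $P$ is fixed we write $U$ and $G$, and we let $G_x$ denote the stabiliser of $x$.
\end{dfn}

The group $G$ is closed in $\Iso(U)$, and is therefore Polish.

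\begin{lem}
  \label{lem:Basic}
  Let $U = U_P$ and $G = G_P$.
  \begin{enumerate}
  \item \label{item:Fibres}
    The orbits of $G$ are the fibres, and $d\bigl(x,\pi^{-1}(q)\bigr) = d(\pi x,q)$ for all $x \in U$ and $q \in P$.
  \item \label{item:Perturbation}
    If $a,b \in U^n$ satisfy $\pi a_i = \pi b_i$ and $|d(a_i,a_j) - d(b_i,b_j)| \leq \varepsilon$ for all $i,j$, then there is $g \in G$ such that $d(ga_i,b_i) \leq \varepsilon$ for all $i$.
  \item \label{item:Spread}
    For all $x,y \in U$ we have $\bigl\{ d(x,gx) : g \in G_y \bigr\} = \bigl[0, 1 \wedge 2d(x,y)\bigr]$.
  \item \label{item:NotCompact}
    If $x \neq y$, then $G_y x$ is not totally bounded.
  \item \label{item:Faithful}
    If $g \in G$ fixes some fibre pointwise, then $g = 1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Item (\ref{item:Fibres}) is immediate from the definitions and homogeneity.
  For (\ref{item:Perturbation}), glue a copy of $a$ to $b$ by Lemma~\ref{lem:Gluing}, embed the result in $U$ over $b$, and apply homogeneity.

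  Let $r = d(x,y)$.
  The orbit $G_y x$ consists of those points in the fibre of $x$ that lie at distance $r$ from $y$.
  We may prescribe any distance in $[0,1 \wedge 2r]$ between such a point and $x$, whence (\ref{item:Spread}).
  We may also find infinitely many such points at distance $r$ from one another, whence (\ref{item:NotCompact}).

  Finally, if $gx \neq x$, then every fibre contains a point at distance $1$ from $x$ and at distance $1 - \bigl(d(x,gx) \wedge 1/3\bigr)$ from $gx$.
  Such a point is not fixed by $g$.
\end{proof}

\section{The Roelcke compactification}
\label{sec:Roelcke}

The \emph{Roelcke uniformity} of a topological group $G$ has for a basis the entourages $\{(g,h) : h \in VgV\}$, where $V$ ranges over the neighbourhoods of the identity.
The group is \emph{Roelcke precompact} if this uniformity is totally bounded, and the completion is then its \emph{Roelcke compactification}.

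Let us fix $P$, and equip $U \times U$ with the distance
\begin{gather*}
  D\bigl( (x,y),(x',y') \bigr) = d(x,x') + d(y,y').
\end{gather*}

\begin{dfn}
  \label{dfn:K}
  Let $K$ be the set of $1$-Lipschitz functions $k\colon U \times U \rightarrow [0,1]$ such that for all $x,x',y,y'$:
  \begin{gather*}
    d(x,x') \leq k(x,y) + k(x',y), \qquad
    d(y,y') \leq k(x,y) + k(x,y'), \\
    d(\pi x,\pi y) \leq k(x,y).
  \end{gather*}
  We equip $K$ with the topology of pointwise convergence, which makes it compact.
  For $g \in G$ we define $k_g \in K$ by $k_g(x,y) = d(x,gy)$.
\end{dfn}

In other words, $K$ is the set of ways of placing two copies of $U$ in a common $P$-space.
All three displayed conditions are lower bounds on $k$.
Therefore,
\begin{gather}
  \label{eq:Upwards}
  k \in K, \quad k \leq k' \leq 1, \quad k' \text{ is $1$-Lipschitz} \qquad \Longrightarrow \qquad k' \in K.
\end{gather}

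When $P$ is a single point, $U$ is the Urysohn sphere, and the following is due to Uspenskij \cite{Uspenskij}.

\begin{prp}
  \label{prp:Roelcke}
  The group $G$ is Roelcke precompact, and $g \mapsto k_g$ identifies its Roelcke compactification with $K$.
\end{prp}
\begin{proof}
  Let $a \in U^n$.
  Any $k \in K$ defines a $P$-space made of two copies of $a$.
  Embed it in $U$, sending the first copy to $a$.
  By homogeneity the second copy is sent to $ga$ for some $g \in G$, and then $k_g(a_i,a_j) = k(a_i,a_j)$ for all $i,j$.
  Thus the image of $G$ is dense in $K$.

  Let $V$ be the set of $u \in G$ such that $d(ua_i,a_i) \leq \varepsilon$ for all $i$.
  Such sets are symmetric, and form a basis of neighbourhoods of the identity.
  If $h \in VgV$, then $k_g$ and $k_h$ differ by at most $2\varepsilon$ on all pairs $(a_i,a_j)$.
  Conversely, assume that they differ by at most $\varepsilon$ on these pairs.
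  Lemma~\ref{lem:Basic}(\ref{item:Perturbation}), applied to the tuples $(a,ha)$ and $(a,ga)$, yields $u \in V$ such that $d(uha_i,ga_i) \leq \varepsilon$ for all $i$.
  Then $g^{-1}uh \in V$, so $h \in VgV$.
  Hence the Roelcke uniformity is the one induced from $K$.
\end{proof}

We cannot view $U$ as a single sort of an $\aleph_0$-categorical structure, since $P$ need not be compact.
Instead, we take countably many fibres as sorts.

\begin{dfn}
  \label{dfn:TP}
  Let $\cL_0$ be the language with sorts $S_i$, for $i \in \bN$, and $1$-Lipschitz $[0,1]$-valued predicates $d_{ij}$ on $S_i \times S_j$, where $d_{ii}$ is the distance symbol of $S_i$.
  Given a dense sequence $\bar p = (p_i)$ in $P$, let $M_{\bar p}$ be the $\cL_0$-structure in which $S_i = \pi^{-1}(p_i)$ and each $d_{ij}$ is the distance of $U$.
  Let $T_{\bar p}$ be its theory.
\end{dfn}

\begin{cor}
  \label{cor:Categorical}
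  The theory $T_{\bar p}$ is $\aleph_0$-categorical, and $\Aut(M_{\bar p}) \simeq G_P$.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:Basic}(\ref{item:Fibres}), the union of the sorts is dense in $U$.
  An automorphism of $M_{\bar p}$ therefore extends uniquely to an isometry of $U$, which preserves labels by continuity.
  This identifies the two topological groups.

  By Lemma~\ref{lem:Basic}(\ref{item:Perturbation}), for every $\varepsilon > 0$ and every finite product of sorts, the union of finitely many orbits is $\varepsilon$-dense in that product.
  By the continuous Ryll-Nardzewski theorem \cite[Section~12]{BBHU}, a separable structure with this property is $\aleph_0$-categorical.
\end{proof}

The theory depends on $\bar p$, but the group does not.
In particular, the group cannot tell the fibres named in the language from the others.

\section{Imaginaries}
\label{sec:Imaginaries}

By a \emph{$G$-space} we mean a metric space on which $G$ acts continuously by isometries.
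We think of its points as imaginaries.

\begin{dfn}
  \label{dfn:Algebraic}
  Let $v$ and $w$ be points of two $G$-spaces.
  We say that $w$ is \emph{algebraic} over $v$ if for every $\varepsilon > 0$ there exists $\delta > 0$ such that the set
  \begin{gather*}
    \bigl\{ gw : g \in G, \ d(gv,v) < \delta \bigr\}
  \end{gather*}
  is covered by finitely many open balls of radius $\varepsilon$.
\end{dfn}

\begin{lem}
  \label{lem:Algebraic}
  Let $u$, $v$ and $w$ be points of $G$-spaces.
  \begin{enumerate}
  \item If $w$ is algebraic over $v$, then $gw$ is algebraic over $gv$ for all $g \in G$, and $G_v w$ is totally bounded.
  \item If $w$ is algebraic over $v$ and $v$ is algebraic over $u$, then $w$ is algebraic over $u$.
  \item If $x,y \in U$ and $x$ is algebraic over $y$, then $x = y$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first item is clear, and together with Lemma~\ref{lem:Basic}(\ref{item:NotCompact}) it implies the third.

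  For the second, let $\varepsilon > 0$.
  Choose $\delta$ such that $W = \{gw : d(gv,v) < \delta\}$ is covered by finitely many $\varepsilon$-balls.
  Then choose $\eta$ such that $\{gv : d(gu,u) < \eta\}$ is covered by finitely many $\delta/2$-balls.
  There are then finitely many $g_i \in G$ such that whenever $d(gu,u) < \eta$, we have $d(gv,g_iv) < \delta$ for some $i$.
  For this $i$ we have $gw \in g_iW$.
\end{proof}

The next result is a form of weak elimination of imaginaries.
For the Urysohn sphere, and for imaginaries that are classes of finite tuples, a result of this kind was proved by Ealy and Goldbring \cite{EG}.
That case would not suffice for us, since the imaginaries we shall meet are handed to us by an unknown isomorphism.

We are going to use Ekeland's variational principle, in the following form.

\begin{fct}[\cite{Ekeland}]
  \label{fct:Ekeland}
  Let $m$ be a bounded continuous real function on a complete metric space $(Z,D)$, let $z_1 \in Z$, and let $\lambda > 0$.
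  Then there exists $z_0 \in Z$ such that
  \begin{gather*}
    m(z_0) + \lambda D(z_0,z_1) \leq m(z_1), \qquad
    m(z) \geq m(z_0) - \lambda D(z,z_0) \quad \text{for all } z \in Z.
  \end{gather*}
\end{fct}

\begin{dfn}
  \label{dfn:Essential}
  Let $F$ be a continuous real function on $K$.
  A point $x \in U$ is \emph{essential} for $F$ if for every $\varepsilon > 0$ there exist $k,k' \in K$ that agree outside $B(x,\varepsilon) \times U$, and such that $F(k) \neq F(k')$.
  Here $B(x,\varepsilon)$ is the open ball.
\end{dfn}

\begin{lem}
  \label{lem:Essential}
  Let $F$ be a continuous real function on $K$, and let $S \subseteq U$ be the set of its essential points.
  Then $F(k)$ only depends on the restriction of $k$ to $S \times U$.
\end{lem}
\begin{proof}
  Fix $k \in K$, and let
  \begin{gather*}
    \hat k(x,y) = 1 \wedge \inf_{s \in S} \, \bigl( d(x,s) + k(s,y) \bigr),
  \end{gather*}
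  which is the constant $1$ if $S$ is empty.
  This is the greatest $1$-Lipschitz function $U \times U \rightarrow [0,1]$ that agrees with $k$ on $S \times U$.
  It belongs to $K$ by \eqref{eq:Upwards}, and only depends on the restriction of $k$ to $S \times U$.
  So it is enough to show that $F(k) = F(\hat k)$.

  Consider the set
  \begin{gather*}
    \bigl\{ m \in K : k \leq m \leq \hat k, \ F(m) = F(k) \bigr\}.
  \end{gather*}
  It is non-empty and closed, so it contains the pointwise supremum of each of its non-empty chains.
  By Zorn's Lemma it has a maximal element $m$.
  We claim that $m = \hat k$.

  Assume, to the contrary, that $m(z_1) < \hat k(z_1)$ for some $z_1 \in U \times U$.
  Choose $0 < \lambda < 1$ such that $2(1-\lambda) < \hat k(z_1) - m(z_1)$, and let $z_0 = (x_0,y_0)$ be given by Fact~\ref{fct:Ekeland}.
  Since $\hat k$ is $1$-Lipschitz and $D \leq 2$, we have
  \begin{gather*}
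    \hat k(z_0) - m(z_0) \geq \hat k(z_1) - m(z_1) - (1-\lambda) D(z_0,z_1) > 0.
  \end{gather*}
  As $m$ and $\hat k$ agree on $S \times U$, the point $x_0$ is not essential.
  So there is $\varepsilon > 0$ such that $F$ takes the same value on any two members of $K$ that agree outside $B(x_0,\varepsilon) \times U$.

  Choose $t > 0$ smaller than both $\hat k(z_0) - m(z_0)$ and $(1-\lambda)\varepsilon$, and let
  \begin{gather*}
    m'(z) = m(z) \vee \bigl( m(z_0) + t - D(z,z_0) \bigr).
  \end{gather*}
  Then $m'$ is $1$-Lipschitz and $m \leq m' \leq \hat k$, so $m' \in K$ by \eqref{eq:Upwards}.
  If $m'(z) > m(z)$, then by the choice of $z_0$,
  \begin{gather*}
    m(z_0) + t - D(z,z_0) > m(z) \geq m(z_0) - \lambda D(z,z_0),
  \end{gather*}
  whence $D(z,z_0) < t/(1-\lambda) < \varepsilon$.
  Thus $m$ and $m'$ agree outside $B(x_0,\varepsilon) \times U$, and $F(m') = F(m)$.
  But $m'(z_0) = m(z_0) + t$, which contradicts the maximality of $m$.
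\end{proof}

\begin{thm}
  \label{thm:Imaginaries}
  Let $v$ be a point of a $G$-space.
  If $g \in G$ fixes every point of $U$ that is algebraic over $v$, then $gv = v$.
  In particular, if $v$ is not fixed by $G$, then some point of $U$ is algebraic over $v$.
\end{thm}
\begin{proof}
  The function $f(g) = d(v,gv)$ satisfies
  \begin{gather*}
    |f(ugu') - f(g)| \leq d(uv,v) + d(u'v,v).
  \end{gather*}
  It is therefore uniformly continuous for the Roelcke uniformity.
  By Proposition~\ref{prp:Roelcke} there is a continuous function $F$ on $K$ such that $F(k_g) = f(g)$.
  The group $G$ acts on $K$ by homeomorphisms, via $(gk)(x,y) = k(g^{-1}x,y)$, and $gk_h = k_{gh}$.
  By density,
  \begin{gather}
    \label{eq:AlmostInvariant}
    |F(gk) - F(k)| \leq d(gv,v) \qquad \text{for all } g \in G, \ k \in K.
  \end{gather}

  We claim that every point $x$ which is essential for $F$ is algebraic over $v$.
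  Let $\varepsilon > 0$.
  Choose $k,k' \in K$ that agree outside $B(x,\varepsilon) \times U$, such that $|F(k) - F(k')| = 3\delta > 0$.
  Since $F$ is uniformly continuous, there is a finite $A \subseteq U$ such that $|F(l) - F(l')| < \delta$ whenever $l,l' \in K$ agree on $A \times A$.
  Assume that $d(gv,v) < \delta$.
  By \eqref{eq:AlmostInvariant} we have $|F(gk) - F(gk')| > \delta$, so $gk$ and $gk'$ do not agree on $A \times A$.
  They do agree outside $B(gx,\varepsilon) \times U$, so $A$ meets $B(gx,\varepsilon)$.
  Hence all such points $gx$ lie in the union of the $\varepsilon$-balls around the points of $A$, proving the claim.

  Now assume that $g$ fixes every point algebraic over $v$, and therefore every essential point.
  For essential $s$ we have $k_g(s,y) = d(g^{-1}s,y) = k_1(s,y)$, where $1 \in G$ is the identity.
  By Lemma~\ref{lem:Essential}, $d(v,gv) = F(k_g) = F(k_1) = 0$.
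\end{proof}

As a first application, we extend another theorem of Uspenskij \cite{Uspenskij} from the Urysohn sphere to an arbitrary base.

\begin{cor}
  \label{cor:Simple}
  The group $G_P$ is topologically simple.
\end{cor}
\begin{proof}
  Let $N$ be a proper closed normal subgroup.
  Equipped with a compatible left-invariant distance, $G/N$ is a $G$-space, and the stabiliser of the trivial coset is $N$.
  By Theorem~\ref{thm:Imaginaries} there is $x \in U$ such that $Nx$ is totally bounded.
  Since $N$ is normal, $Nx$ is invariant under $G_x$, so $Nx = \{x\}$ by Lemma~\ref{lem:Basic}(\ref{item:NotCompact}).
  By normality again, $N$ fixes the entire fibre of $x$.
  It is therefore trivial, by Lemma~\ref{lem:Basic}(\ref{item:Faithful}).
\end{proof}

\section{Reconstructing the base}
\label{sec:Rigidity}

Say that an isometry $\theta\colon U_P \rightarrow U_Q$ \emph{lies over} an isometry $\sigma\colon P \rightarrow Q$ if $\pi \theta = \sigma \pi$.
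In this case, $g \mapsto \theta g \theta^{-1}$ is an isomorphism $G_P \rightarrow G_Q$.
We are going to show that there are no other isomorphisms.
We first recover the set of points, and then the distance.

\begin{lem}
  \label{lem:Points}
  Let $\Phi\colon G_P \rightarrow G_Q$ be an isomorphism.
  Then there exists a unique bijection $\theta\colon U_P \rightarrow U_Q$ such that $\theta(gx) = \Phi(g) \theta(x)$ for all $g$ and $x$.
\end{lem}
\begin{proof}
  Identify the two groups via $\Phi$.
  Then $U_P$ and $U_Q$ are both $G$-spaces for one and the same group $G$, neither has a fixed point, and the results of Section~\ref{sec:Imaginaries} apply with either of them in the role of $U$.

  Let $x \in U_P$.
  By Theorem~\ref{thm:Imaginaries}, some $y \in U_Q$ is algebraic over $x$, and some $x' \in U_P$ is algebraic over $y$.
  By Lemma~\ref{lem:Algebraic}, $x'$ is algebraic over $x$, so $x' = x$.
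  Thus $x$ and $y$ are algebraic over one another.
  Any $y' \in U_Q$ that is algebraic over $x$ is then algebraic over $y$, and so equal to $y$.

  We may therefore define $\theta(x)$ as the unique point of $U_Q$ which is algebraic over $x$.
  This map is equivariant, and the map defined symmetrically is its inverse.
  Any equivariant map must send $x$ to a point fixed by $G_x = G_{\theta(x)}$.
  By Lemma~\ref{lem:Basic}(\ref{item:NotCompact}), the only such point of $U_Q$ is $\theta(x)$.
\end{proof}

\begin{lem}
  \label{lem:Distance}
  The map $\theta$ of Lemma~\ref{lem:Points} is an isometry, and lies over an isometry $P \rightarrow Q$.
\end{lem}
\begin{proof}
  Being equivariant, $\theta$ sends orbits onto orbits, that is to say fibres onto fibres.
  It thus induces a bijection $\sigma\colon P \rightarrow Q$.

  Let us first consider a single fibre $X \subseteq U_P$.
  The orbit of a pair of points of $X$ is determined by their distance, which can be any member of $[0,1]$.
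  The same holds in $\theta(X)$.
  There is therefore a bijection $\varphi$ of $[0,1]$ such that $d(\theta x,\theta x') = \varphi\bigl(d(x,x')\bigr)$ for all $x,x' \in X$.
  In any fibre, the possible lengths of the third side of a triangle with sides $r$ and $s$ form the interval
  \begin{gather*}
    I(r,s) = \bigl[ |r-s|, 1 \wedge (r+s) \bigr].
  \end{gather*}
  Consequently, $\varphi\bigl(I(r,s)\bigr) = I\bigl(\varphi(r),\varphi(s)\bigr)$.
  Taking $r = s$, we see that $\varphi$ sends each initial interval $[0,t]$ onto an initial interval, so it is increasing.
  Comparing right endpoints, we then obtain
  \begin{gather*}
    \varphi\bigl(1 \wedge (r+s)\bigr) = 1 \wedge \bigl(\varphi(r) + \varphi(s)\bigr).
  \end{gather*}
  Since $1/n$ is the least number whose $n$-fold truncated sum is $1$, it is fixed by $\varphi$.
  So is every rational in $[0,1]$, and $\varphi$ is the identity.
  Thus $\theta$ is isometric on each fibre.

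  Now let $x,y \in U_P$ be arbitrary.
  For $g \in G_y$, the points $x$ and $gx$ lie in the same fibre, so $d(x,gx) = d\bigl(\theta x, \Phi(g) \theta x\bigr)$.
  Since $\Phi$ sends the stabiliser of $y$ onto that of $\theta y$, Lemma~\ref{lem:Basic}(\ref{item:Spread}) gives
  \begin{gather*}
    1 \wedge 2 d(x,y) = 1 \wedge 2 d(\theta x,\theta y).
  \end{gather*}
  In other words, $\theta$ preserves all distances smaller than $1/2$.
  Assume that $d(x,y) = r \geq 1/2$.
  Since $P$ has diameter at most $1/3$, there exists $z$ in the fibre of $x$ such that $d(x,z) = r - 1/3$ and $d(z,y) = 1/3$.
  Both these distances are preserved, so $d(\theta x,\theta y) \leq r$.
  Hence $\theta$ is $1$-Lipschitz.
  By symmetry so is $\theta^{-1}$, and $\theta$ is an isometry.

  Finally, by Lemma~\ref{lem:Basic}(\ref{item:Fibres}), $d(p,q)$ is the distance between the fibres over $p$ and $q$.
  So $\sigma$ is an isometry as well.
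\end{proof}

\begin{thm}
  \label{thm:Rigidity}
  Let $P$ and $Q$ be bases.
  \begin{enumerate}
  \item Every isomorphism $\Phi\colon G_P \rightarrow G_Q$ is conjugation by a unique isometry $\theta\colon U_P \rightarrow U_Q$, and $\theta$ lies over an isometry $\sigma_\Phi\colon P \rightarrow Q$.
  \item Every isometry $P \rightarrow Q$ is of the form $\sigma_\Phi$.
  \item We have $\sigma_\Phi = \sigma_\Psi$ if and only if $\Psi^{-1}\Phi$ is an inner automorphism of $G_P$.
  \end{enumerate}
  In particular, $G_P \simeq G_Q$ if and only if $P$ and $Q$ are isometric.
\end{thm}
\begin{proof}
  The first item is Lemmas~\ref{lem:Points} and~\ref{lem:Distance}.
  If $\sigma\colon P \rightarrow Q$ is an isometry, then $U_P$, relabelled by $\sigma\pi$, is a Urysohn $Q$-space.
  By uniqueness, some isometry $U_P \rightarrow U_Q$ lies over $\sigma$, whence the second item.
  The third holds because the isometries of $U_P$ that lie over the identity are exactly the members of $G_P$.
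\end{proof}

An automorphism of a Roelcke precompact group $G$ extends to a homeomorphism of its Roelcke compactification.
We equip $\Aut(G)$ with the topology of uniform convergence there, and $\Out(G) = \Aut(G)/\Inn(G)$ with the quotient topology.

\begin{cor}
  \label{cor:Out}
  For every base $P$ we have $\Out(G_P) \simeq \Iso(P)$, as topological groups.
  Consequently, every Polish group is isomorphic to the outer automorphism group of a topologically simple Roelcke precompact Polish group.
\end{cor}
\begin{proof}
  Let $\widetilde G$ be the group of isometries of $U$ that lie over some isometry of $P$.
  These are the isometries that preserve the continuous pseudo-distance $d(\pi x,\pi y)$, so $\widetilde G$ is closed in $\Iso(U)$, and is Polish.
  The natural homomorphism $\widetilde G \rightarrow \Iso(P)$ is continuous and onto, hence open, and its kernel is $G$.

  By Theorem~\ref{thm:Rigidity}, conjugation identifies $\widetilde G$ with $\Aut(G)$, and $G$ with $\Inn(G)$.
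  It remains to compare the topologies at the identity.
  Conjugation by $\theta^{-1}$ extends to the map sending $k \in K$ to $k(\theta \,\cdot\,, \theta \,\cdot\,)$.
  For all $x,y \in U$ we have
  \begin{gather*}
    \sup_{k \in K} \, |k(\theta x,\theta y) - k(x,y)| \leq d(\theta x,x) + d(\theta y,y).
  \end{gather*}
  In the other direction, considering $k = k_g$ for $g \in G_x$ and applying Lemma~\ref{lem:Basic}(\ref{item:Spread}),
  \begin{gather*}
    \sup_{k \in K} \, |k(\theta x,\theta x) - k(x,x)| \geq 1 \wedge 2d(\theta x,x).
  \end{gather*}
  So the two topologies agree.

  By Gao and Kechris \cite{GK}, every Polish group is isomorphic to the isometry group of a Polish metric space, which we may take to be a base.
  We conclude by Proposition~\ref{prp:Roelcke} and Corollary~\ref{cor:Simple}.
\end{proof}

\section{The compact structure of a theory}
\label{sec:Compact}

We now consider an arbitrary theory $T$, not necessarily complete.
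Following \cite{BY23}, two theories are \emph{bi-interpretable} if they have a common expansion obtained from each of them by naming interpretable sorts and definable predicates.
We need the main results of that paper.

\begin{fct}[{\cite[Sections~5--7]{BY23}}]
  \label{fct:StarSort}
  For every countable language $\cL$ there is a sort $D^*$, called the \emph{universal star sort}, with a definable element $0$, called its \emph{root}, such that the following hold.
  \begin{enumerate}
  \item The definition of $D^*$ only depends on $\cL$, and yields a sort in every $\cL$-theory.
  \item If $T$ and $T'$ are bi-interpretable, then in their common expansion there is a definable bijection between their universal star sorts, which preserves the root.
  \item Let $\bG^*(T)$ be the space of all types $\tp(a,b)$ of pairs from $D^*$, in models of $T$, such that either $a = b = 0$, or $a,b \neq 0$ and $\dcl(a) = \dcl(b)$.
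    With the law $\tp(a,b) \cdot \tp(b,c) = \tp(a,c)$, it is a topological groupoid.
    Two theories $T$ and $T'$ are bi-interpretable if and only if $\bG^*(T) \simeq \bG^*(T')$.
  \end{enumerate}
\end{fct}

By a \emph{compact structure} we mean a compact metrisable space together with a finite list of closed relations.
An isomorphism of compact structures is a homeomorphism respecting the relations.
Rosendal and Zielinski \cite{RZ} encode a Roelcke precompact group in such a structure, using its Roelcke compactification.
We do the same for $\bG^*(T)$, using a space of types.

\begin{dfn}
  Let $\tS_n(T)$ denote the space of types of $n$-tuples from $D^*$ in models of $T$.
  We define $\bK(T)$ as the space $\tS_2(T)$, equipped with the relations
  \begin{gather*}
    B = \bigl\{ \tp(a,a) \bigr\}, \qquad
    Z = \bigl\{ \tp(0,b) \bigr\}, \qquad
    C = \Bigl\{ \bigl( \tp(a,b), \tp(b,c), \tp(a,c) \bigr) \Bigr\},
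  \end{gather*}
  where $a$, $b$ and $c$ range over $D^*$ in models of $T$.
\end{dfn}

These relations are continuous images of $\tS_1(T)$ and $\tS_3(T)$, so $\bK(T)$ is a compact structure.

\begin{prp}
  \label{prp:Compact}
  Two theories $T$ and $T'$ are bi-interpretable if and only if $\bK(T) \simeq \bK(T')$.
\end{prp}
\begin{proof}
  If the theories are bi-interpretable, then the bijection of Fact~\ref{fct:StarSort}(ii) induces the desired isomorphism.
  For the converse, it is enough to recover the topological groupoid $\bG^*(T)$ from $\bK(T)$.

  Let $p = \tp(a,b)$.
  The type $p^{-1} = \tp(b,a)$ is the unique $q$ such that $(p,q,r) \in C$ for some $r \in B$.
  We have $a = 0$ if and only if $p \in Z$, and $b = 0$ if and only if $p^{-1} \in Z$.
  Next, $b \in \dcl(a)$ means that $b' = b''$ whenever $(a,b')$ and $(a,b'')$ both realise $p$.
  Equivalently, every $r$ such that $(p^{-1},p,r) \in C$ belongs to $B$.
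  Exchanging $p$ and $p^{-1}$, we can also express that $a \in \dcl(b)$.
  This identifies $\bG^*(T)$ as a subspace of $\bK(T)$.

  Finally, for $p,q \in \bG^*(T)$, the product $pq$ is defined if and only if $(p,q,r) \in C$ for some $r$, and it is then the unique such $r$.
\end{proof}

\section{The complexity of bi-interpretation}
\label{sec:Complexity}

An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another, $E'$, if there is a Borel map $f$ such that $x \mathrel{E} y$ if and only if $f(x) \mathrel{E'} f(y)$.
Among the orbit equivalence relations of Borel actions of Polish groups there is one, denoted $\Egrp$, to which all the others reduce.

We use the following codings.
\begin{itemize}
\item A Polish metric space is coded by the matrix of distances of a dense sequence.
\item A Polish group is coded by a closed subgroup of the isometry group of the (unbounded) Urysohn space, with the Effros Borel structure.
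\item A compact structure is coded by a closed subset of the Hilbert cube, together with closed subsets of its powers.
\item An $\cL$-theory is coded by the set of its completions, which is a closed subset of the compact metrisable space of complete $\cL$-theories.
\end{itemize}

\begin{fct}
  \label{fct:Known}
  \leavevmode
  \begin{enumerate}
  \item \label{item:Isometry}
    Isometry of Polish metric spaces is Borel bireducible with $\Egrp$ (Clemens \cite{Clemens}, Gao and Kechris \cite{GK}).
  \item \label{item:Upper}
    Isomorphism of compact structures, and isomorphism of Roelcke precompact Polish groups, are Borel reducible to $\Egrp$ (Rosendal and Zielinski \cite{RZ}; see also \cite{Zielinski}).
  \item \label{item:Turbulence}
    The relation $\Egrp$ is not Borel reducible to isomorphism of countable structures (Hjorth \cite{Hjorth}).
  \item \label{item:Coquand}
    Two $\aleph_0$-categorical theories are bi-interpretable if and only if the automorphism groups of their separable models are isomorphic (Ben Yaacov and Ka\"ichouh \cite{BK}; see also \cite[Section~3]{BY23}).
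  \end{enumerate}
\end{fct}

\begin{lem}
  \label{lem:Borel}
  Codes for $T_{\bar p}$ and for $G_P$ can be obtained in a Borel fashion from a code $\bar p$ for a base $P$.
  For each countable language $\cL$, a code for $\bK(T)$ can be obtained in a Borel fashion from a code for an $\cL$-theory $T$.
\end{lem}
\begin{proof}
  Let us go back to the construction of $X_0$ in Proposition~\ref{prp:Urysohn}.
  Fix a list, with infinite repetitions, of all triples $(A,i,f)$, where $A \subseteq \bN$ is finite, $i \in \bN$, and $f$ is a positive rational function on $A$.
  At step $n$ we add a point $x_n$ with label $p_i$, where $(A,i,f)$ is the $n$th triple.
  If the points indexed by $A$ have already been constructed and $(p_i,f)$ is admissible on them, we use the formula of Lemma~\ref{lem:Gluing}.
  Otherwise we put $x_n$ at distance one from all earlier points.
  The distances $d(x_m,x_n)$ are then Borel functions of the code.
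  By Remark~\ref{rmk:DenseInFibre}, the points $x_n$ provide a dense sequence in each sort of $M_{\bar p}$.
  Quantifiers can be evaluated along these sequences, so the value of each sentence in $M_{\bar p}$ is a Borel function of the code.
  This takes care of $T_{\bar p}$.

  In the proof of Proposition~\ref{prp:Urysohn}, an admissible pair is realised by the limit of a sequence in $X_0$, and at each step we may take the first $x_n$ that will do.
  Realisations are thus Borel functions of the data, and so are the automorphisms obtained from them by back and forth.
  For any two tuples $a,b$ from $X_0$ with the same labels, we obtain in this manner an element $g$ as in Lemma~\ref{lem:Basic}(\ref{item:Perturbation}), with $\varepsilon = \max_{i,j} |d(a_i,a_j) - d(b_i,b_j)|$.
  By Remark~\ref{rmk:DenseInFibre}, these countably many elements are dense in $G_P$.
  Kat\v{e}tov's construction, which embeds a Polish metric space and its isometry group in the Urysohn space and its isometry group, is Borel as well (see \cite{GK}).
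  It converts these data into a code for $G_P$.

  By Fact~\ref{fct:StarSort}(i), the spaces $\tS_n(\emptyset)$, for the empty $\cL$-theory, are well defined.
  They are compact metrisable, and we fix an embedding of $\tS_2(\emptyset)$ in the Hilbert cube.
  Each $\tS_n(T)$ is the preimage of the code of $T$ under the continuous map that sends a type to its complete theory.
  The relations of $\bK(T)$ are images of these sets under fixed continuous maps.
  For continuous maps between compact metrisable spaces, taking preimages and taking images are Borel operations on closed sets.
\end{proof}

\begin{thm}
  \label{thm:Complexity}
  Each of the following relations is Borel bireducible with the complete orbit equivalence relation $\Egrp$.
  \begin{enumerate}
  \item Isomorphism of Roelcke precompact Polish groups.
  \item Bi-interpretability of $\aleph_0$-categorical $\cL_0$-theories.
  \item Bi-interpretability of arbitrary $\cL$-theories, for any countable language $\cL \supseteq \cL_0$.
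  \end{enumerate}
  In the first case, the reduction from $\Egrp$ can be chosen to take values among topologically simple groups.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:Known}(\ref{item:Isometry}), and the rescaling described in Section~\ref{sec:Urysohn}, $\Egrp$ reduces to isometry of bases.
  Let $\bar p$ and $\bar q$ be codes for bases $P$ and $Q$.
  By Theorem~\ref{thm:Rigidity}, $P$ and $Q$ are isometric if and only if $G_P \simeq G_Q$.
  By Corollary~\ref{cor:Categorical} and Fact~\ref{fct:Known}(\ref{item:Coquand}), this holds if and only if $T_{\bar p}$ and $T_{\bar q}$ are bi-interpretable.
  The groups are Roelcke precompact and topologically simple, the theories are $\aleph_0$-categorical, and both depend on the code in a Borel fashion by Lemma~\ref{lem:Borel}.
  Thus $\Egrp$ reduces to the first two relations.

  To pass to a larger language, declare each additional sort to be a singleton, each additional predicate to be constant, and each additional function symbol to be trivial.
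  (Function symbols with values in a sort of $\cL_0$ are excluded here by the standing convention that we replace function symbols with predicates for their graphs.)
  So $\Egrp$ reduces to the third relation as well.

  In the other direction, the first relation reduces to $\Egrp$ by Fact~\ref{fct:Known}(\ref{item:Upper}).
  The other two reduce to isomorphism of compact structures by Proposition~\ref{prp:Compact} and Lemma~\ref{lem:Borel}, and therefore to $\Egrp$, by the same fact.
\end{proof}

By Fact~\ref{fct:StarSort}(iii), this is also the complexity of isomorphism between the groupoids $\bG^*(T)$, viewed as a relation on theories.
Let us draw two consequences for reconstruction.
The first says that the invariants in use cannot be made countable.

\begin{cor}
  There is no Borel assignment of countable structures, up to isomorphism, as complete bi-interpretation invariants for $\aleph_0$-categorical theories.
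  Nor is there such an assignment of complete isomorphism invariants for Roelcke precompact Polish groups.
\end{cor}
\begin{proof}
  Immediate from Theorem~\ref{thm:Complexity} and Fact~\ref{fct:Known}(\ref{item:Turbulence}).
\end{proof}

The second says that invariants of the kind that appear in Coquand's theorem suffice for all theories.

\begin{cor}
  \label{cor:Reconstruction}
  To every theory $T$ in a countable language one can associate an $\aleph_0$-categorical theory $T^\sharp$, whose separable model has a topologically simple Roelcke precompact automorphism group $G^\sharp(T)$, in such a manner that the following are equivalent.
  \begin{enumerate}
  \item The theories $T$ and $T'$ are bi-interpretable.
  \item The theories $T^\sharp$ and $(T')^\sharp$ are bi-interpretable.
  \item The groups $G^\sharp(T)$ and $G^\sharp(T')$ are isomorphic.
  \end{enumerate}
  For each fixed language, both $T^\sharp$ and $G^\sharp(T)$ depend on $T$ in a Borel fashion.
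\end{cor}
\begin{proof}
  By Fact~\ref{fct:Known}, we may fix a Borel reduction from isomorphism of compact structures to isometry of bases.
  Applied to $\bK(T)$, it yields a code $\bar p$ for a base $P$.
  Let $T^\sharp = T_{\bar p}$ and $G^\sharp(T) = G_P$.
  The equivalences follow from Proposition~\ref{prp:Compact}, Theorem~\ref{thm:Rigidity}, Corollary~\ref{cor:Categorical} and Fact~\ref{fct:Known}(\ref{item:Coquand}).
  The last assertion follows from Lemma~\ref{lem:Borel}.
\end{proof}

The theory $T^\sharp$ encodes the bi-interpretation class of $T$, but does not share its model-theoretic properties.
Each of its sorts is a Urysohn sphere, so it is never stable.
Our method therefore says nothing about the following.

\begin{qst}
  What is the complexity of bi-interpretability of stable $\aleph_0$-categorical theories?
  Which Polish groups are outer automorphism groups of the corresponding Roelcke precompact groups?
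\end{qst}

\end{document}
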